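\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Err}{\mathsf{Err}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{Deciding signs at one-sided levels:\\ step-down error control under arbitrary correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We want to declare the signs of $n$ parameters while keeping the probability of any wrong declaration below $\alpha$. For independent statistics, a step-down procedure may use the one-sided level $\alpha/(k+\alpha)$ when $k$ signs are undecided, which is about twice Holm's level. For unrestricted correlation, the known procedures never go much beyond $\alpha/n$. We prove that the level $\alpha/(k+\kappa)$, with an absolute constant $\kappa$, is valid for jointly normal statistics with any correlation matrix. A positive constant is necessary. Ours is large, so we also give a usable version, $\alpha/(k+2\log n+7)$, which covers arbitrarily correlated $t$-statistics. When nothing is assumed about the dependence, the level $\alpha/(k+\sqrt{2k}+2\log n+7)$ is valid. The term $\sqrt{2k}$ is sharp, including its constant.
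\end{abstract}

\tableofcontents

\section{Introduction}

In many studies no effect is exactly zero, and the useful question is which way each effect points \citep{bohrer1979,jones2000}. Each parameter can then be misjudged in only one direction, so the Bonferroni correction may be applied to one-sided tests. One would also like to relax the correction as signs get decided, as \citet{holm1979} does for ordinary tests. Holm's argument does not apply, because deciding a sign does not remove the corresponding true hypothesis from the family. Whether the relaxation is possible under general dependence has remained open \citep{guo2015,heller2024}. We show that it is, and we determine the order of its cost for normal statistics.

\paragraph{Problem setup.}
For $i\in[n]=\{1,\dots,n\}$ we observe a statistic $X_i$ whose law is continuous and symmetric when $\theta_i=0$. Let $P_i^+$ be its upper-tail p-value, and let $P_i^-=1-P_i^+$. For each $i$, a procedure claims $\theta_i\ge0$, claims $\theta_i<0$, or abstains. Let $\Err$ be the event that some claim is wrong. The goal is $\PP(\Err)\le\alpha$, where $\alpha\in(0,1)$.

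After replacing $X_i$ by $-X_i$ where needed, we may assume in all proofs that $\theta_i\ge0$ for every $i$. A claim is then wrong exactly when it is negative. We write $G_i=P_i^+$ and $W_i=P_i^-$ for the p-values in the good and the wrong direction. Logarithms are natural.

\paragraph{Step-down procedures.}
Fix \emph{divisors} $b_1\le\dots\le b_n$ and put $a_k=\alpha/b_k<1/2$. At \emph{stage} $k$, which runs down from $n$, there are $k$ undecided parameters. The procedure finds the smallest of their $2k$ one-sided p-values. If it is at most $a_k$, the procedure claims the corresponding sign and moves to stage $k-1$. Otherwise it stops. We call $b_k-k$ the \emph{offset}. The following fact is immediate from the definition:
\begin{equation}\label{eq:stage}
\parbox{0.86\textwidth}{if the first wrong claim is made at stage $k$, then some $W_i\le a_k$, and for every $l>k$ all but at most $l-1$ of the $G_i$ satisfy $G_i\le a_l$.}
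\end{equation}

Under arbitrary dependence, $b_k=n$ is valid \citep{bauer1986}, as is Holm's procedure on all $2n$ one-sided p-values, which has $b_k=n+k$. Under independence and a condition on the marginals, \citet{shaffer1980} proved that the two-sided Holm divisors $b_k=2k$ are valid. In that setting \citet{guo2015} obtained $b_k=k+\alpha$.

\paragraph{Contributions.}
\begin{itemize}
\item For jointly normal statistics with any unknown correlation matrix, an offset that depends on none of $k$, $n$, $\alpha$ or the correlations suffices (Theorem~\ref{thm:gauss}). The divisors for independent statistics therefore survive up to an additive constant.
\item The explicit offset $2\log n+7$ suffices for centrally symmetric noise, including correlated $t$-statistics. The offset $\sqrt{2k}+2\log n+7$ suffices under arbitrary dependence (Theorem~\ref{thm:explicit}).
\item A constant offset for normal statistics must be at least $(\sqrt5-1)/2$. If only the marginals are normal, no constant works, and the term $\sqrt{2k}$ is needed (Propositions~\ref{prop:golden} and~\ref{prop:sqrt}).
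\end{itemize}

\paragraph{Paper outline.}
Section~\ref{sec:gauss} treats normal statistics. Section~\ref{sec:explicit} derives the explicit offsets from a family of e-values, and Section~\ref{sec:lower} gives the lower bounds. Section~\ref{sec:numbers} compares divisors numerically. Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss earlier work and what remains open.

\section{A constant offset for normal statistics}\label{sec:gauss}

\begin{theorem}\label{thm:gauss}
Let $X\sim N(\theta,\Sigma)$, where $\Sigma=(\rho_{ij})$ is any correlation matrix, possibly singular. For every $n$, every $\alpha\in(0,1)$ and every $\kappa\ge10^7$, the step-down procedure with $b_k=k+\kappa$ satisfies $\PP(\Err)\le\alpha$.
\end{theorem}

We have not optimized the constant. The proof splits the coordinates into weak and strong signals, at an index that depends on $\theta$. Weak signals cause nearly all the errors, and we show that few of them are decided before an error occurs. Strong signals are decided easily, and we show that together they contribute only a bounded multiple of one critical level.

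\paragraph{Notation.}
Let $\Psi$ be the standard normal upper tail, $\Lambda=-\log\Psi$ and $\lambda=\Lambda'$. The hazard $\lambda$ is increasing on $\mathbb R$, and by \citet{sampford1953},
\begin{equation}\label{eq:hazard}
x\le\lambda(x)\le x+1,\qquad \tfrac12\le\lambda'(x)\le1\qquad(x\ge0).
\end{equation}
Put $c_k=\Psi^{-1}(a_k)$, including $k=0$ with $b_0=\kappa$. Put $\eta=1/2500$ and $z=\Psi^{-1}(\eta\alpha)$, so that $c_k>z>3$. Order the coordinates so that $0\le\theta_1\le\dots\le\theta_n$, and define
\[
J=\max\bigl(\{0\}\cup\{j:\theta_j\le c_j-z\}\bigr).
\]
Coordinates $i\le J$ are \emph{weak}. Coordinates $j>J$ are \emph{strong}, and they satisfy $\theta_j>c_j-z$.

Let $M=-\min_iX_i$, and let $I$ be the smallest index attaining the minimum. Let $\Pi_l$ be the event that at most $l-1$ coordinates are smaller than $c_l$. By \eqref{eq:stage},
\begin{equation}\label{eq:pass}
\Err\subseteq\{M\ge c_1\},\qquad \Err\cap\{M<c_l\}\subseteq\Pi_l\quad(l\in[n]).
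\end{equation}

\subsection{Weak signals}

\begin{proposition}\label{prop:weak}
If $J>\kappa/4$ and $K=\lceil J/2\rceil$, then
\[
\PP(\Err,\ M<c_K)+\PP(\Err,\ M\ge c_K,\ I\le J)\le(J+1168)\,a_J .
\]
\end{proposition}

\begin{proof}
We have $b_J\le5J$, $b_J\le2b_K$ and $b_K\ge J/2$. Let $R=\#\{l\le J:X_l\ge c_K\}$, let $u_l=\Psi(c_K-\theta_l)$, and let $u=\EE R=\sum_{l\le J}u_l$. On $\Pi_K$ we have $R\ge J-K+1\ge J/2$. By \eqref{eq:pass} and Markov's inequality,
\begin{equation}\label{eq:w1}
\PP(\Err,\ M<c_K)\le 2u/J .
\end{equation}
A union bound gives
\begin{equation}\label{eq:w2}
\PP(M\ge c_J,\ I\le J)\le\sum_{i\le J}\Psi(c_J+\theta_i).
\end{equation}
It remains to treat the bands $c_m\le M<c_{m+1}$ with $K\le m<J$. By \eqref{eq:pass}, an error in band $m$ requires $R\ge J-m$.

\emph{Each band is thin.} Fix $i\le J$. Since $c_K(c_J-c_K)\le\Lambda(c_J)-\Lambda(c_K)\le\log2$, we have $\theta_i\le c_J\le2c_K$. Hence $\lambda(x+\theta_i)\le3\lambda(x)$ for $x\ge c_K$, by \eqref{eq:hazard}. Integrating this inequality gives $\Psi(c_m+\theta_i)\le8\Psi(c_J+\theta_i)$ and
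\begin{equation}\label{eq:band}
\PP(c_m\le-X_i<c_{m+1})\le3\Psi(c_m+\theta_i)\log\frac{b_{m+1}}{b_m}\le\frac{48}{J}\Psi(c_J+\theta_i).
\end{equation}

\emph{Few bands can contain an error.} Write $X_l=Y_l+\rho_{li}X_i$, where the vector $Y$ is independent of $X_i$. Given $Y$, consider the configuration in which $X_i=-x$. Let $\chi(x)$ be the indicator of $I=i$. Split $R=R^-(x)+R^+(x)$, where $R^-$ counts the indices with $\rho_{li}\le0$ and $R^+$ counts the others.

The function $R^-$ is nondecreasing in $x$, and $R^+$ is nonincreasing. The function $\chi$ is nondecreasing, because $X_l-X_i=Y_l+(1-\rho_{li})x$. So, given $Y$, the number of bands that can contain an error with $I=i$ is at most $\chi(c_J)R^-(c_J)+R^+(c_K)$. With \eqref{eq:band}, this yields
\[
\PP(\Err,\ c_K\le M<c_J,\ I=i)\le\frac{48}{J}\,\Psi(c_J+\theta_i)\,\EE\bigl[\chi(c_J)R^-(c_J)+R^+(c_K)\bigr].
\]
Monotonicity and independence give
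\[
\Psi(c_J+\theta_i)\,\EE[\chi(c_J)R^-(c_J)]\le\EE\bigl[\ind\{-X_i\ge c_J\}\chi(-X_i)R^-(-X_i)\bigr]\le\EE[\ind\{I=i\}R].
\]
These terms sum over $i$ to at most $u$.

If $\rho_{li}>0$, then $Y_l-\rho_{li}c_K$ is normal with mean at most $\theta_l$ and variance at most $1$. It therefore reaches $c_K$ with probability at most $2u_l$; when $\theta_l\ge c_K$, this holds because $u_l\ge1/2$. Thus $\EE R^+(c_K)\le2u$. Since $\sum_{i\le J}\Psi(c_J+\theta_i)\le Ja_J\le1$, we obtain
\begin{equation}\label{eq:w3}
\PP(\Err,\ c_K\le M<c_J,\ I\le J)\le144\,u/J .
\end{equation}

\emph{Collecting terms.} Let $N$ be the number of $i\le J$ with $\theta_i>1/c_J$. For these indices, $\Psi(c_J+\theta_i)\le a_J/e$. Because $\lambda$ is increasing, they also satisfy
\[
u_i\le\Psi(c_K-\theta_J)\le\frac{a_K}{a_J}\Psi(c_J-\theta_J)\le2\eta\alpha\le10\eta Ja_J .
\]
For the other weak indices, $u_i\le a_K\exp\{\lambda(c_K)/c_J\}\le2e^{4/3}a_J\le8a_J$. The bounds \eqref{eq:w1}, \eqref{eq:w2} and \eqref{eq:w3} therefore sum to at most
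\[
a_J\bigl\{J-(1-e^{-1})N+146\,(8+10\eta N)\bigr\}\le(J+1168)\,a_J,
\]
since $1460\eta<1-e^{-1}$.
\end{proof}

\subsection{Strong signals}

\begin{proposition}\label{prop:strong}
If $1\le K\le\min(J+1,n)$, then
\[
\PP(\Err,\ M\ge c_K,\ I>J)\le1014\,a_K/\eta .
\]
\end{proposition}

\begin{proof}
Write $c=c_K$.

\emph{Marginal bounds.} Let $0\le y\le z$ and $x\ge c$, and suppose $\theta_j\ge c_j-y$. Integrating $\Lambda''\ge1/2$ twice gives
\[
\Lambda(x+c_j-y)-\Lambda(x)-\Lambda(c_j)+\Lambda(y)\ge\tfrac12(x-y)(c_j-y).
\]
Since $\Psi(y)\ge\eta\alpha$, it follows that
\begin{equation}\label{eq:marg}
\Psi(x+\theta_j)\le\frac{\Psi(x)}{\eta b_j}\,e^{-(x-y)(c_j-y)/2}.
\end{equation}
Put $\delta=c-y$. Because $1/b_j\le\log(b_j/b_{j-1})=\int_{c_{j-1}}^{c_j}\lambda$, we have
\begin{equation}\label{eq:sum}
\sum_{j\in[n]}\frac{e^{-\delta(c_j-y)/2}}{b_j}\le\int_y^\infty(x+1)e^{-\delta(x-y)/2}\,dx=\frac{2(y+1)}{\delta}+\frac4{\delta^2}.
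\end{equation}
Take $y=z$, which is allowed for every strong $j$. Then $(c+1)\delta\ge\Lambda(c)-\Lambda(z)=\log(\eta b_K)\ge1$, and so
\begin{equation}\label{eq:total}
\sum_{j>J}\Psi(c+\theta_j)\le6(c+1)^2a_K/\eta .
\end{equation}
This proves the proposition when $c\le12$. Assume from now on that $c>12$.

Taking $y=\min(z,c/2)$ in \eqref{eq:marg} and \eqref{eq:sum} shows that the strong indices with $\theta_j\ge c_j-c/2$ contribute at most $3a_K/\eta$. Let $D$ be the set of remaining strong indices.

\emph{Blocks.} For an integer $t\ge1$, put
\[
\beta=2^tb_K,\qquad \bar c=\Psi^{-1}(\alpha/\beta),\qquad D_t=\{j\in D:\beta/2\le b_j<\beta\}.
\]
These blocks partition $D$. Fix a nonempty block. We have $|D_t|\le\beta$, and each $j\in D_t$ satisfies
\begin{equation}\label{eq:block}
\theta_j<\bar c-c/2,\qquad \Psi(x+\theta_j)\le\frac{2\Psi(x)}{\eta\beta}\quad(x\ge c).
\end{equation}
Since $\Lambda(\bar c)-\Lambda(c)=t\log2$ and $x\le\lambda(x)\le13x/12$ for $x\ge12$, we also have $c^2+t\le\bar c^{\,2}\le c^2+2t$.

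Let $l$ be the largest integer with $l\ge K$ and $b_l\le\beta/(2t^2)$, and let $l=K$ if there is none. Then $l\le n$, because $D_t$ is nonempty, and $b_l\ge\beta/(4t^2)$. By \eqref{eq:block},
\begin{equation}\label{eq:s1}
\PP(M\ge c_l,\ I\in D_t)\le2a_l/\eta\le8t^22^{-t}a_K/\eta .
\end{equation}

It remains to treat errors with $c\le M<c_l$ and $I\in D_t$. These require $\Pi_l$. They also require $l>K$, and hence $l\le\beta/(2t^2)$.

\emph{Neighbors.} Put $r=c/(16\bar c)$. Call $j,j'\in D_t$ \emph{neighbors} if $\rho_{jj'}\ge-r$; each index is its own neighbor. Call $j$ \emph{isolated} if it has fewer than $2l$ neighbors.

A set of $s$ pairwise non-neighbors satisfies $s\le1+1/r$, since the variance of the sum of its coordinates is at most $s-s(s-1)r$. Choose a maximal such set among the isolated indices. Every isolated index is a neighbor of one of its members. So the number of isolated indices is at most
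\[
2l(1+1/r)\le(\beta/t^2)\cdot18\sqrt t .
\]
By \eqref{eq:block},
\begin{equation}\label{eq:s2}
\PP(M\ge c,\ I\in D_t\text{ is isolated})\le36\,t^{-3/2}a_K/\eta .
\end{equation}

Now let $j\in D_t$ be non-isolated. On $\Pi_l$, at least half of its neighbors are at least $c_l$. We show that this is unlikely when $X_j$ is negative. We have $\bar c^{\,2}-c_l^2\le2\log(\beta/b_l)\le2\log(4t^2)$ and $\log(4t^2)\le5+\frac23\sqrt t$. Therefore
\[
\bar c-c_l\le\frac{10+\frac43\sqrt t}{12+\sqrt t}\le\frac43<\frac c8 .
\]
Condition on $X_j=-x$ with $c\le x<c_l$. A neighbor $X_{j'}$ is then normal with variance at most $1$ and mean
\[
\theta_{j'}-\rho_{jj'}(x+\theta_j)\le(\bar c-c/2)+2r\bar c\le c_l-c/4 .
\]
By Markov's inequality, $\PP(\Pi_l\mid X_j=-x)\le2\Psi(c/4)\le e^{-c^2/32}$. By \eqref{eq:total}, the non-isolated indices of all blocks together contribute at most
\[
6(c+1)^2e^{-c^2/32}a_K/\eta\le12\,a_K/\eta .
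\]

Summing \eqref{eq:s1} and \eqref{eq:s2} over $t$ gives at most $48a_K/\eta$ and $95a_K/\eta$, respectively. The total for $c>12$ is at most $(3+48+95+12)a_K/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Note that $1014/\eta<2.6\times10^6$. Suppose first that $J\le\kappa/4$. Use $\Err\subseteq\{M\ge c_1\}$, a union bound over the weak indices, and Proposition~\ref{prop:strong} with $K=1$. This gives
\[
\PP(\Err)\le(\kappa/4+2.6\times10^6)\,a_1\le\alpha .
\]
If $J>\kappa/4$, apply both propositions with $K=\lceil J/2\rceil$. Since $a_K\le2a_J$,
\[
\PP(\Err)\le(J+1168+5.2\times10^6)\,a_J\le b_Ja_J=\alpha .\qedhere
\]
\end{proof}

\section{Explicit offsets for general statistics}\label{sec:explicit}

We now drop joint normality. Let $L_i(s)=\PP(W_i\le s)$ and $U_i(s)=\PP(G_i\le s)$. We assume the following about each marginal, on the interval $(0,1/2)$.
\begin{itemize}
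\item[(C1)] $L_i$ is continuous and positive, and $L_i(s)/s$ is nondecreasing and at most $1$.
\item[(C2)] If $t\le s<U_i(t)$, then $L_i(s)\,U_i(t)\le st$.
\end{itemize}
Condition (C2) says that a sign which is easy to get right is hard to get wrong.

We say that the data have a \emph{mirror} if there is a copy $(G',W')$ of $(G,W)$ on the same probability space with $G_i\le W_i'$ and $G_i'\le W_i$ for all $i$. Suppose $X_i=(\theta_i+\varepsilon_i)/S_i$, where $S_i>0$ and $(\varepsilon,S)$ has the same law as $(-\varepsilon,S)$. Then negating $\varepsilon$ provides a mirror. This covers coordinatewise $t$-statistics from a multivariate normal sample with any covariance matrix.

\begin{proposition}
Conditions (C1) and (C2) hold in location families with a symmetric, positive, log-concave density. They also hold for normal-theory $t$-statistics with $\nu\ge1$ degrees of freedom.
\end{proposition}

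\begin{proof}
Both families have monotone likelihood ratio, which gives (C1). For (C2), write $X=(\theta+\varepsilon)/S$, with $S=1$ in the location case. For $c>0$, the variable $cS-\varepsilon$ has a positive log-concave density. Let $H_c$ be its distribution function and $q_c$ its quantile function. Choose $c\le c'$ with $s=H_c(0)$ and $t=H_{c'}(0)$. Then $L(s)=H_c(-\theta)$ and $U(t)=H_{c'}(\theta)$.

Differences of quantiles of $c'S$ are at least those of $cS$. This ordering is preserved by adding an independent variable with a log-concave density \citep{lewis1981}. Moreover, $x\mapsto q_c(e^x)$ is convex. With $U=U(t)>s$ and $\omega=t/U$, these two facts give
\[
q_c(s)-q_c(\omega s)\le q_c(U)-q_c(\omega U)\le q_{c'}(U)-q_{c'}(t)=\theta .
\]
Since $q_c(s)=0$, we get $L(s)=H_c(-\theta)\le\omega s$.
\end{proof}

\begin{theorem}\label{thm:explicit}
Under (C1) and (C2), the step-down procedure satisfies $\PP(\Err)\le\alpha$ in each of the following cases.
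\begin{itemize}
\item[(a)] The data have a mirror, and $b_k=k+2\log n+7$.
\item[(b)] The dependence is arbitrary, and $b_k=k+\sqrt{2k}+2\log n+7$.
\end{itemize}
\end{theorem}

As in the e-closure principle \citep{xu2025a,xu2025b}, it is enough to bound the loss in each configuration by $\alpha$ times an e-value, that is, a nonnegative variable of mean at most one. Here a configuration is the list of marginal laws. The next lemma supplies candidate bounds whose means depend only on the configuration. We then show that the candidates cannot all fail.

\begin{lemma}\label{lem:cert}
Let $A\subseteq[n]$ have size $j$, and let $1\le l\le j$. Then
\begin{equation}\label{eq:certb}
(j-l+1)\,\PP(\Err)\le\sum_{l'=l}^{j}\sum_{i=1}^nL_i(a_{l'})+\sum_{i\in A}U_i(a_l).
\end{equation}
If the data have a mirror and $m=j-l\ge1$, then
\begin{equation}\label{eq:certa}
\PP(\Err)\le\sum_{i=1}^nL_i(a_l)+\frac1m\sum_{i\in A}\{U_i(a_l)-L_i(a_l)\}.
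\end{equation}
\end{lemma}

\begin{proof}
Suppose the first wrong claim is made at stage $k$. By \eqref{eq:stage}, for every $l'\le k$ some $W_i\le a_{l'}$. Also by \eqref{eq:stage}, the number of $i\in A$ with $G_i\le a_l$ is at least the number of $l'\in\{l,\dots,j\}$ with $l'>k$. Hence
\[
(j-l+1)\ind_{\Err}\le\sum_{l'=l}^j\sum_{i=1}^n\ind\{W_i\le a_{l'}\}+\sum_{i\in A}\ind\{G_i\le a_l\},
\]
and taking expectations gives \eqref{eq:certb}.

For \eqref{eq:certa}, let $N=\#\{i:W_i\le a_l\}$ and $D=\#\{i\in A:G_i\le a_l<W_i'\}$. Let primes denote the mirrored quantities. We claim that
\[
\ind_{\Err}+\ind_{\Err'}\le N+N'+(D+D')/m .
\]
This is clear unless an error occurs on a side whose count is zero, say $\Err$ with $N=0$. Then \eqref{eq:stage} gives $D+N'\ge m+1$. If $N'\ge1$, the right side is at least $2$. If $N'=0$, then $D/m\ge1$, and $\Err'$ likewise implies $D'/m\ge1$. This proves the claim. Finally, $\EE D=\sum_{i\in A}\{U_i(a_l)-L_i(a_l)\}$, because $G_i\le W_i'$.
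\end{proof}

We also use a standard majorization inequality \citep{marshall2011}.

\begin{lemma}\label{lem:major}
Let $\varphi$ be convex, nonincreasing and differentiable. If $y_1\le\dots\le y_n$ and $\sum_{i\le j}y_i\ge\sum_{i\le j}v_i$ for all $j$, then $\sum_i\varphi(y_i)\le\sum_i\varphi(v_i)$.
\end{lemma}

\begin{proof}
We have $\varphi(v_i)-\varphi(y_i)\ge-\varphi'(y_i)(y_i-v_i)$. The numbers $-\varphi'(y_i)$ are nonnegative and nonincreasing in $i$, so summation by parts gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Suppose $\PP(\Err)>\alpha$, and put $L=\sum_iL_i$. Then $\alpha<L(a_1)\le na_1$, so $n>b_1$. It follows that $n\ge9$ and $b_1\ge10$. Since $L(a_n)\le na_n<\alpha$, there is $s\in(a_n,a_1)$ with $L(s)=\alpha$.

Put $B=\alpha/s$, and choose $K$ with $b_K\le B<b_{K+1}$. Put $w_i=s/L_i(s)\ge1$, and relabel so that $w_1\le\dots\le w_n$. Then
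\[
B=\sum_{i=1}^n1/w_i .
\]
We will reach a contradiction by showing that $B<b_K$. Let $\gamma=1-1/B\ge0.9$. Since $\gamma^{-2}\le1+2.12/(B-1)$ and $2\log n\le B-1$,
\begin{equation}\label{eq:gamma}
2\gamma^{-2}\log y\le2\log y+2.12\qquad(1\le y\le n).
\end{equation}

Take $j=K+d\le n$, $A=[j]$ and $l=K+1+x$, where $x$ is an integer with $0\le x<d$. Let $\Delta=b_l-B$, so that $\Delta\ge x$. Note that $j/B\le1+d/B$. Conditions (C1) and (C2) give
\begin{equation}\label{eq:transfer}
L_i(a_l)\le a_l/w_i,\qquad U_i(a_l)\le\max(s,a_lw_i)\le a_l(w_i+\Delta/B).
\end{equation}

\emph{Part (a).} Here $m=d-1-x$. When $m\ge1$, every $L_i(a_l)$ has a nonnegative coefficient in \eqref{eq:certa}. Substituting \eqref{eq:transfer} and using $\PP(\Err)>\alpha$ gives
\[
\sum_{i\le K+d}(w_i-1/w_i)>\Delta(m-j/B)\ge\Delta(\gamma d-2-x).
\]
For $d\ge5$, let $x$ be an integer nearest to $(\gamma d-2)/2$. Then $m\ge1$, and the right side is at least $q(d)=(\gamma d-1)(\gamma d-3)/4$. We have $q(4)\ge0$ and $q(d)-q(d-1)\ge\gamma^2(d-3)/2$.

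So Lemma~\ref{lem:major} applies to $y_i=w_i-1/w_i$, with $v_i=0$ for $i\le K+4$ and $v_{K+d}=\gamma^2(d-3)/2$ for $d\ge5$. Take $\varphi(y)=(\sqrt{y^2+4}-y)/2$. It satisfies $\varphi(y_i)=1/w_i$, $\varphi(0)=1$ and $\varphi(y)\le1/y$. By \eqref{eq:gamma},
\[
B\le K+4+2\gamma^{-2}\log n\le K+2\log n+6.12<b_K .
\]

\emph{Part (b).} Substitute \eqref{eq:transfer} and $L(a_{l'})\le Ba_{l'}$ into \eqref{eq:certb}. Since $b_l(1-B/b_{l'})=\Delta+B(1-b_l/b_{l'})$, we obtain
\[
\sum_{i\le K+d}w_i>\Delta(\gamma d-1-x)+B\sum_{l'=l}^{j}\Bigl(1-\frac{b_l}{b_{l'}}\Bigr).
\]
Let $d\ge7$. First take $x=0$ and use $b_{K+1}\le B+2$. Then take $x$ nearest to $(\gamma d-1)/2$. These choices show that $\sum_{i\le K+d}w_i$ is at least each of
\[
f(d)=\sum_{u=0}^{d-1}\frac{Bu}{B+2+u}\qquad\text{and}\qquad g(d)=\frac{\gamma d(\gamma d-2)}4 .
\]

Let $d_0=\lceil\sqrt{2K}\,\rceil+5\ge7$, so that $K+d_0+5\le B$. Put $v_i=1$ for $i\le K+d_0$, and $v_{K+d}=\gamma^2(d-5)/2$ for $d>d_0$. We check that $\sum_{i\le K+d}w_i\ge\sum_{i\le K+d}v_i$ in three ranges.
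\begin{itemize}
\item For $d\le d_0$, this holds because $w_i\ge1$.
\item For $d_0<d\le B$, use $f$. From $d_0(d_0-1)\ge2K+4d_0+2$ and $K+d_0\le B$ we get
\[
f(d_0)\ge\frac{Bd_0(d_0-1)}{2(B+d_0+1)}\ge K+d_0 .
\]
In this range, $f(d)-f(d-1)\ge(d-1)/2-1/4\ge v_{K+d}$.
\item For $d>B$, use $g$. We have $g(d_0)\ge d_0-5$, and $g(d')-g(d'-1)\ge v_{K+d'}+1$ for all $d'>d_0$. Hence $g(d)\ge d-5+\sum_{d_0<d'\le d}v_{K+d'}$, and $d-5\ge K+d_0$.
\end{itemize}
Lemma~\ref{lem:major} with $\varphi(y)=1/y$, followed by \eqref{eq:gamma}, gives
\[
B\le K+d_0+2\gamma^{-2}\log(n/2)\le K+\sqrt{2K}+2\log n+6.74<b_K .\qedhere
\]
\end{proof}

\section{Lower bounds on the offset}\label{sec:lower}

Both examples use only the first few coordinates. The remaining means are sent to infinity, so those signs are decided correctly with probability tending to one. We keep the notation $c_k=\Psi^{-1}(a_k)$.

\begin{proposition}\label{prop:golden}
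Let $n\ge2$. A step-down procedure that is valid for all jointly normal statistics satisfies $a_1+a_2\le\alpha$. In particular, $b_k=k+\kappa$ requires $\kappa\ge(\sqrt5-1)/2$.
\end{proposition}

\begin{proof}
Let $Z$ be standard normal, $X_1=Z$ and $X_2=c_2-c_1-Z$. Both means are nonnegative. If $Z\le-c_1$, then $X_2\ge c_2$, so both signs are claimed and the first is wrong. If $Z\ge c_2$, then $X_2\le-c_1$, so both signs are claimed and the second is wrong. These events are disjoint and have total probability $a_1+a_2$. Finally, $1/(1+\kappa)+1/(2+\kappa)\le1$ is equivalent to $\kappa^2+\kappa\ge1$.
\end{proof}

Thus the divisors $k+\alpha$ of \citet{guo2015} fail under general correlation at every conventional level.

\begin{proposition}\label{prop:sqrt}
Let $\alpha<1/2$, $h\le n$ and $0\le\kappa\le\sqrt{2h}-3$. Suppose $b_k\le k+\kappa$ for all $k\le h$. Then some joint law with $N(\theta_i,1)$ marginals has $\PP(\Err)>\alpha$.
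\end{proposition}

\begin{proof}
Lowering the divisors only adds claims, so we may take $n=h$ and $b_k=k+\kappa$. Let $\theta=0$ and $m=\lfloor\kappa\rfloor+1$. Put $p_0=a_h$, and $p_r=a_{h-r}-a_{h-r+1}$ for $1\le r\le m$.

Take disjoint events $A_{i,r}$ of probability $p_r$, for $i\in[h]$ and $0\le r\le m$. Their total probability is
\[
ha_{h-m}=\frac{\alpha h}{h-m+\kappa}\in(\alpha,1).
\]
On $A_{i,r}$, require $c_{h-r}\le-X_i<c_{h-r+1}$, where $c_{h+1}=\infty$. Also require the $r$ coordinates that follow $i$ cyclically to be at least $c_h$. Those $r$ signs are then claimed, so the procedure cannot stop before making the wrong claim about $\theta_i$.

For each coordinate, these requirements use exactly the normal mass of each lower band, and mass $\sum_rrp_r$ from $[c_h,\infty)$. If $\sum_rrp_r\le a_h$, we can complete each coordinate to a standard normal variable by drawing from its unused mass on the rest of the space. Now $p_r\le\alpha/\{h(h-1)\}$ for $r\ge1$, and $a_h\ge\alpha/(h+m)$. So it suffices that $m(m+1)(h+m)\le2h(h-1)$. With $u=\sqrt{2h}\ge3$, we have $m\le u-2$, and
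\[
(u-2)(u-1)(h+u-2)=2h^2-hu-8h+8u-4\le2h^2-2h .\qedhere
\]
\end{proof}

Together with Theorem~\ref{thm:explicit}(b), this shows that the smallest offset that can be used uniformly over stages $k\le h$ under arbitrary dependence is $\sqrt{2h}+O(\log n)$. It also shows that normal marginals alone are not enough for Theorem~\ref{thm:gauss}.

\section{Numerical comparison}\label{sec:numbers}

Table~\ref{tab:div} lists divisors for $n=1000$; smaller is better. Theorem~\ref{thm:explicit}(a) is about $2\%$ stricter than one-sided Bonferroni at the first stage, and it is more liberal once $21$ signs have been decided. Its divisor is smaller than that of two-sided Holm whenever $k\ge21$. None of these three procedures dominates another.

\begin{table}[h]
\centering
\begin{tabular}{llrrrr}
\hline
Procedure & Dependence & $k=1000$ & $500$ & $100$ & $10$\\
\hline
One-sided Bonferroni & arbitrary & 1000 & 1000 & 1000 & 1000\\
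Holm on $2n$ p-values & arbitrary & 2000 & 1500 & 1100 & 1010\\
Theorem~\ref{thm:explicit}(b) & arbitrary & 1065.5 & 552.4 & 135.0 & 35.3\\
Theorem~\ref{thm:explicit}(a) & mirror & 1020.8 & 520.8 & 120.8 & 30.8\\
Two-sided Holm & independent & 2000 & 1000 & 200 & 20\\
Guo--Romano, $\alpha=0.05$ & independent & 1000.05 & 500.05 & 100.05 & 10.05\\
\hline
\end{tabular}
\caption{Divisors $b_k$ for $n=1000$. The last four rows also need conditions on the marginals, which hold for normal statistics.}
\label{tab:div}
\end{table}

\section{Related work}\label{sec:related}

\paragraph{Sign decisions and directional errors.}
Multiple sign decisions were studied by \citet{bohrer1979}, \citet{bohrer1980} and \citet{hochberg1986}. \citet{bauer1986} treated them as pairs of one-sided hypotheses, without distributional assumptions. The closest work is that of \citet{guo2015}, whose step-down procedure we extend from independence to arbitrary correlation at the cost of a larger offset. They also give results under certain structured forms of dependence. \citet{heller2024} survey these procedures and derive simultaneous bounds on the numbers of positive and negative parameters under independence.

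A related problem counts any claim about a zero parameter as an error; see \citet{shaffer1980}, \citet{finner1999} and \citet{grandhi2016}. Each parameter can then be misjudged in two directions, and the natural divisor is $2k$. We do not address that problem.

\paragraph{Proof techniques.}
Verifying an error bound separately at each parameter value is the partitioning principle \citep{finner2002}. Certifying an expected loss by one e-value per configuration is the e-closure principle of \citet{xu2025a} and \citet{xu2025b}; we use only its sufficiency. Proposition~\ref{prop:weak} compares a thin band with the disjoint outward regions behind it, a device used by \citet{nazarov2003} for Gaussian surface area. The count of isolated indices in Proposition~\ref{prop:strong} is the greedy argument familiar from Tur\'an's theorem.

\section{Conclusion}\label{sec:conclusion}

Step-down sign determination at one-sided levels does not require independence. Arbitrary normal correlation costs a bounded offset, central symmetry costs at most a logarithmic one, and arbitrary dependence costs $\sqrt{2k}$ up to a logarithmic term.

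We have determined the order of the normal offset, but not its value, which lies between $(\sqrt5-1)/2$ and $10^7$. For any practical $n$, Theorem~\ref{thm:explicit}(a) is the version to use. We have not shown that the $\log n$ terms in Theorem~\ref{thm:explicit} are necessary, nor whether a constant offset suffices for $t$-statistics.

\end{document}
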